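\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fpf}{Fpf}
\DeclareMathOperator{\Fer}{Fer}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\gc}{\overline{\Gamma}}
\newcommand{\edge}[2]{{#1\!-\!#2}}

\title[Prime Graphs of Groups with Arbitrary Composition Factors]{The Prime Graphs of Finite Groups with Arbitrary Composition Factors}
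\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prime graph, or Gruenberg--Kegel graph, of a finite group has the prime divisors of the group order as its vertices, with $p$ and $q$ joined when some element has order $pq$. These graphs have been classified for solvable groups and, one simple group at a time, for groups whose nonabelian composition factors come from a short list. We give a necessary and sufficient condition for a graph on a set of primes to be the prime graph of a finite group whose nonabelian composition factors lie in an arbitrary prescribed set. It is a coloring condition, and its only inputs are the prime graphs of almost simple groups and the Brauer characters of quasisimple groups. As a consequence, it is decidable whether a graph on a set of primes is the prime graph of a finite group, and the number of such groups is computable. We make the condition explicit for all groups of order prime to $3$.
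\end{abstract}

\maketitle

\section{Introduction}

Which graphs are prime graphs of finite groups? The prime graph $\Gamma(G)$ has the prime divisors of $|G|$ as vertices, and distinct primes $p,q$ are adjacent when $G$ has an element of order $pq$. Strong restrictions on $G$ are known when $\Gamma(G)$ is disconnected \cite{Wil} or has suitable independent sets \cite{Vas,GV}. The realization problem is surveyed in \cite{Mas}, and the number of groups with a given prime graph is studied in \cite{CM}. For solvable groups, Gruber, Keller, Lewis, Naughton and Strasser found the following answer.

\begin{lemma}\label{solvable}
\cite[Theorem 2.10]{GKLNS} A graph is isomorphic to the prime graph of a solvable group if and only if its complement is triangle-free and $3$-colorable.
\end{lemma}

Later work has admitted nonabelian composition factors one at a time. We use the terminology of Edwards, Keller, Pesak and Sellakumaran Latha \cite{EKPS}.

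\begin{definition}
Let $\cT$ be a set of nonabelian simple groups. A group is \emph{pseudo $\cT$-solvable} if all its nonabelian composition factors lie in $\cT$. It is \emph{strictly} so if, in addition, every member of $\cT$ occurs.
\end{definition}

The case $\cT=\{A_5\}$ is treated in \cite{FHKSY,HKKPRY}, and the simple groups with three prime divisors in \cite{EKPS}. Groups with four prime divisors, including $\Sz(8)$ and $\Sz(32)$, are treated in \cite{KPSZ,KMRRY1}. Criteria for some groups $\PSL(2,s)$ and further individual cases appear in \cite{KMRRY2,Ren}. Each of these classifications requires its own arguments. In \cite{EKPS} the authors ask for classifications for further families, for all $3'$-groups, and for strictly pseudo $T$-solvable groups.

Our main result treats every $\cT$ at once, including the set of all nonabelian simple groups. It determines the prime graphs together with their labels, and not only up to isomorphism.

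\begin{theorem}[see Theorem \ref{main} below]
Let $\cT$ be any set of nonabelian simple groups, and let $\Gamma$ be a graph on a finite set of primes. Then $\Gamma$ is the prime graph of a pseudo $\cT$-solvable group if and only if $\Gamma$ has a $\cT$-decomposition.
\end{theorem}

Decompositions are introduced in Definition \ref{dec}. Roughly, one consists of some almost simple groups and three color classes as in Lemma \ref{solvable}. Only vertices of the third color may change the edges prescribed by the almost simple groups, and the possible changes are read from Brauer characters. Some dependence on Brauer characters is unavoidable, since the prime graph of $V\rtimes T$ records which elements of $T$ have fixed points on $V$. The theorem says that nothing else about the extensions of the composition factors matters. In particular, both the realization problem and the problem of recognition by prime graph become finite.

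\begin{theorem}[see Theorem \ref{algorithm} below]
There is an algorithm which, given a graph $\Gamma$ on a finite set of primes, decides whether the number of finite groups $G$ with $\Gamma(G)=\Gamma$ is zero, finite or infinite, and lists these groups when there are finitely many.
\end{theorem}

Section \ref{prelim} collects facts about nonadjacent primes, and Section \ref{patterns} contains the representation theory. The classification is proved in Section \ref{classification}. In Section \ref{consequences} we deduce the algorithm, the classification up to isomorphism, and the strict classification whenever $|\Aut(T)|$ and $|T|$ have the same prime divisors. This includes all eight groups considered in \cite{EKPS}. Section \ref{suzuki} makes the answer explicit for all $3'$-groups, and Section \ref{examples} works out the strict problem for $\PSL(3,3)$ and $U_3(3)$.

The three colors, and the use of induced modules to realize them, come from \cite{GKLNS}. Flavell's theorem \cite{Fla} was brought to this problem in \cite{EKPS}. Brauer characters and central extensions are used for individual simple groups in \cite{KPSZ,KMRRY1,KMRRY2}. Our proofs depend on the classification of finite simple groups.

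We fix some notation. Groups are finite unless they are displayed as general linear groups or their subgroups. We write $\pi(G)$ for the set of prime divisors of $|G|$, $O(G)$ for the largest normal subgroup of odd order, and $F^*(G)$ for the generalized Fitting subgroup. The complement of a graph $\Gamma$ is $\gc$. Thus $\edge pq\in\gc(G)$ means that $G$ has no element of order $pq$, a property inherited by sections. For a set $A$ of primes, $C_A$ is the cyclic group whose order is the product of the primes in $A$.

A prime $p\in\pi(G)$ is \emph{thin} in $G$ if the Sylow $p$-subgroups are cyclic or generalized quaternion. For a nonzero $G$-module $V$ in characteristic $q$, let $\Fpf(V)$ be the set of $p\in\pi(G)\setminus\{q\}$ such that no element of order $p$ fixes a nonzero vector. Such primes are thin, and $\Fpf(V)$ is the intersection of the corresponding sets for the composition factors of $V$. If $\varphi$ is the Brauer character of $V$, then $p\in\Fpf(V)$ exactly when $\sum_{j=0}^{p-1}\varphi(g^j)=0$ for all $g$ of order $p$.

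\section{Preliminaries}\label{prelim}

We begin with three results drawn from the literature.

\begin{lemma}\label{cfsg}
Let $T$ be a nonabelian simple group.
\begin{enumerate}
\item $\Out(T)$ is solvable, and $\Aut(T)$ has a normal Hall $\pi(T)$-subgroup with cyclic quotient.
\item If $h\in\Aut(T)$ has prime order outside $\pi(T)$, then $|C_T(h)|$ is divisible by $2$ and by every prime dividing the order of the Schur multiplier of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the descriptions of automorphism groups and multipliers in \cite{GLS}. They give (1), and show that $h$ is conjugate to a field automorphism of a group of Lie type. So $C_T(h)$ contains the group of the same type over a subfield. The order of that group is even, and it is divisible by $3$ unless $T$ is a Suzuki group. For linear and unitary groups of degree $n$, it is divisible by every prime up to $n$. These primes include all prime divisors of the order of the multiplier.
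\end{proof}

\begin{lemma}\label{quaternion}
\cite{BS,GW} Suppose that $G$ is nonsolvable and $2$ is thin in $G$. Then $L=F^*(G/O(G))$ is $\SL(2,s)$ with $s\ge5$ odd, or $2.A_7$, and $(G/O(G))/L$ is abelian. In particular, $G$ has just one nonabelian chief factor $X$, and $|C_G(X):O(G)|=2$.
\end{lemma}

\begin{lemma}\label{flavell}
Let $h$ have prime order $r$ and act on an $r'$-group $H$. Let $V$ be a completely reducible $H\langle h\rangle$-module, in positive characteristic different from $r$, with $C_V(h)=0$. Then $[H,h]$ induces a $2$-group on $V$.
\end{lemma}

\begin{proof}
For a faithful irreducible module, \cite[Theorem A]{Fla} says that $[H,h]=1$, or $r$ is a Fermat prime and $[H,h]$ is a $2$-group. Apply this to each irreducible summand.
\end{proof}

Recall that if a Sylow $r$-subgroup of $G$ is cyclic and $r$ divides $|G/G'|$, then $G$ has a normal $r$-complement. The next lemma is also well known.

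\begin{lemma}\label{cyclic}
Let $p$ be an odd prime that is thin in $G$ and divides the order of a nonabelian chief factor $X$. Then $X$ is simple, and $p$ divides the order of no other factor of a chief series.
\end{lemma}

\begin{proof}
Clearly $X$ is simple. It suffices to show that if $N\unlhd G$ and $p$ divides both $|N|$ and $|G/N|$, then $G$ is $p$-solvable. Let $P$ be a Sylow $p$-subgroup, $P_0=P\cap N$, $H=N_G(P_0)$ and $C=C_G(P_0)$. A nontrivial $p'$-automorphism of $P$ is nontrivial on $P_0$ and on $P/P_0$. By Burnside's transfer theorem, $C$ has a normal $p$-complement $K$. Since $H/C$ is abelian and $G=NH$, the group $G/N$ is $p$-solvable. A $p'$-element of $N\cap H$ acts trivially on $C/K(N\cap C)\cong P/P_0$, hence on $C/K$, and hence on $P_0$. Burnside's theorem now gives $N$ a normal $p$-complement.
\end{proof}

The remaining lemmas describe how two nonadjacent primes can be placed in a chief series.

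\begin{lemma}\label{frob}
Let $\edge pq\in\gc(G)$, and let $U=H/K$ be a chief factor of order divisible by $q$ but not by $p$. Then a Sylow $p$-subgroup of $G/K$ normalizes a Sylow $q$-subgroup of $U$ and acts Frobeniusly on it. In particular, $p$ is thin in $G/K$ if it divides $|G/K|$.
\end{lemma}

\begin{proof}
An invariant Sylow subgroup exists by coprime action. A nontrivial fixed point would give an element of order $pq$.
\end{proof}

\begin{lemma}\label{two}
Let $X$ and $Y$ be different nonabelian factors of a chief series of $G$. If $p\in\pi(X)$, $q\in\pi(Y)$ and $p\ne q$, then $p$ and $q$ are adjacent in $\Gamma(G)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is the lower factor and is a minimal normal subgroup. Suppose that $\edge pq\in\gc(G)$. Then $p\nmid|C_G(Y)|$. Let $K$ be the kernel of the action of $G$ on the simple factors of $Y$. Since $K/YC_G(Y)$ is solvable, $X$ occurs as a chief factor of $G/K$. So $Y$ is not simple, which forces $p\nmid|Y|$. Thus $p$ is odd and thin, by Lemma \ref{frob}, and $p\nmid|K|$ by Lemma \ref{cyclic}. An element $g$ of order $p$ therefore moves a simple factor of $Y$. If $y$ has order $q$ in that factor, then $yy^g\cdots y^{g^{p-1}}$ has order $q$ and commutes with $g$, a contradiction.
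\end{proof}

\begin{lemma}\label{module}
Let $X$ be a nonabelian chief factor of $G$, and put $C=C_G(X)$. Suppose that $p\in\pi(X)$, $q\in\pi(C)$ and $\edge pq\in\gc(G)$. Then $p$ is thin in $G$ and $q$ is not. Every chief factor $V$ of $G$ inside $C$ with $q\mid|V|$ is abelian and noncyclic, and $p\in\Fpf(V)$.
\end{lemma}

\begin{proof}
Take a chief series through $C$, so that $X$ appears as the socle of $G/C$. By Lemma \ref{two}, such a factor $V=H/K$ is abelian. By Lemma \ref{frob}, $C_G(V)/K$ is a $p'$-group. Hence $G/C_G(V)$ involves $X$, and $V$ is noncyclic.

Take the lowest such $V$. Then $q$ is not thin in $G/K$ or in $G$. So Lemma \ref{frob}, with the primes interchanged, shows that $p\nmid|K|$. It follows that $p$ is thin in $G$.

If $p$ is odd, then $p\nmid|C|$ by Lemma \ref{cyclic}. If $p=2$, Lemma \ref{quaternion} lets us choose the series so that every $V$ lies inside $O(G)$. In either case $p\nmid|K|$ for every $V=H/K$, and Lemma \ref{frob} gives $p\in\Fpf(V)$.
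\end{proof}

\section{Fixed Point Patterns}\label{patterns}

In this section we define the finite data attached to a simple group. We then show that these data account for the fixed point behavior of all the extensions we shall meet.

\begin{definition}
A \emph{piece} is a group $B$ such that, with $L=F^*(B)$, the $\pi(L)'$-part of $|B|$ is squarefree and one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is nonabelian simple;
\item[(b)] $L$ is $\SL(2,s)$ with $s\ge5$ odd, or $2.A_7$, and $|B:L|$ is odd.
\end{enumerate}
The \emph{type} of $B$ is the simple group $L/Z(L)$.
\end{definition}

There are finitely many pieces of each type. By Lemma \ref{cfsg}, $B$ has a normal Hall $\pi(L)$-subgroup $B^0$, and $B/B^0$ is cyclic of squarefree order. By Lemmas \ref{quaternion} and \ref{cyclic}, a prime of $\pi(L)$ that divides $|B:L|$ is not thin in $B$.

Let $Z$ be a set of primes. A \emph{$Z$-extension} of a group $H$ is a group $E$ with a surjection $E\to H$ whose kernel is a solvable $Z$-group. Passing from $H$ to $E$ does not change adjacency between primes outside $Z$. It also does not change $\Fpf(V)\setminus Z$ for an $H$-module $V$. Write $L_Z$ for the largest perfect central $Z$-extension of $L$. For an $\F_2H$-module $M$, put
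\[
\Fer(M)=\{\,p=2^m+1\in\pi(H): \dim[M,g]=2m\text{ for all $g\in H$ of order $p$}\,\}.
\]

\begin{definition}\label{pattern}
Let $L$ be as in a piece, and let $q$ be a prime. The \emph{basic $(Z,q)$-patterns} of $L$ are the following sets:
\begin{enumerate}
\item $\Fpf(W)\setminus Z$, for the irreducible $\overline{\F}_qL_Z$-modules $W$;
\item if $2\in Z$ and $q$ is odd, $\Fer(M)\setminus(Z\cup\{q\})$, for the nontrivial self-dual irreducible $\F_2L_Z$-modules $M$.
\end{enumerate}
A \emph{$(Z,q)$-pattern} is an intersection of one or more basic ones.
\end{definition}

Patterns can be read from the Brauer character tables of $L_Z$. For $q\notin\pi(L)$ they do not depend on $q$, and in (1) the ordinary character table suffices.

Each module $M$ in (2) carries an invariant nondegenerate alternating form. Indeed, let $b$ be a nonzero invariant bilinear form. If $b$ is not symmetric, add its transpose. If it is symmetric, then $v\mapsto b(v,v)$ is an invariant linear map, and so is zero. The sets in (2) arise from the following classical calculation.

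\begin{lemma}\label{weil}
Let $q$ be odd, and let $Q\le\GL(W)$ be an irreducible $2$-group over $\overline{\F}_q$ with $|Q'|=2$ and $M=Q/Z(Q)$ elementary abelian. Let $a\in\GL(W)$ have odd prime order $p\ne q$ and normalize $Q$, with $\dim[M,a]=2m>0$. Then $a$ has at least $p-1$ distinct eigenvalues, with equality if and only if $p=2^m+1$. If $\det a=1$, then $C_W(a)=0$ if and only if $p=2^m+1$.
\end{lemma}

\begin{proof}
The group $Q$ is the central product of $C_Q(a)$ and the extraspecial group $[Q,a]$ of order $2^{1+2m}$. Accordingly $W=W_1\otimes W_2$, where $\dim W_1=2^m$, $\dim W_2$ is a power of $2$, and $a=a_1\otimes1$. By \cite[Satz V.17.13]{Hup}, the character of $\langle a_1\rangle$ on $W_1$ is a multiple of the regular character, plus or minus one linear character. So some $p$th root of unity $\zeta$ is missing exactly when $2^m=p-1$. In that case each other root occurs once on $W_1$, and $\det a=\zeta^{-\dim W_2}$. Thus $\det a=1$ forces $\zeta=1$.
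\end{proof}

\begin{lemma}\label{structure}
Let $p$ be an odd prime, and let $E$ be generated by its elements of order $p$. Let $N$ be a normal $p'$-subgroup with $E/N$ nonabelian simple. Suppose that $W$ is a faithful irreducible $\overline{\F}_qE$-module with $p\in\Fpf(W)$, and put $Q=O_2(N)$. Then $E/Q$ is quasisimple, and one of the following holds:
\begin{enumerate}
\item $N=Z(E)$;
\item $q$ is odd, $|Z(E)|$ is even, $M=Q/Z(Q)$ is a nontrivial self-dual irreducible $\F_2(E/Q)$-module, and
\[
\Fpf(W)\setminus\pi(N)=\Fer(M)\setminus(\pi(N)\cup\{q\}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The group $E$ is perfect, and its subgroups of order $p$ are conjugate. Let $g$ have order $p$. If $g$ moved a block in a system of imprimitivity for $W$, it would have a fixed vector. So $W$ is primitive, and every abelian normal subgroup of $E$ is cyclic and central.

The restriction of $W$ to $N\langle g\rangle$ is completely reducible, by Clifford's theorem and $p\ne q$. Lemma \ref{flavell} gives $[N,g]\le Q$, so $N/Q$ is central in $E/Q$. If $Q$ is central too, the three subgroups lemma gives (1).

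Suppose that $Q$ is not central. Then $q$ is odd, $Q$ is nonabelian, and $1\ne Z(Q)\le Z(E)$. If $Q$ had class $c\ge3$, then $\gamma_{c-1}(Q)$ would be abelian and noncentral. So $Q$ has class $2$. If $|Q'|=2^e>2$, the $2^{e-1}$th powers would generate a noncentral abelian normal subgroup. Hence $|Q'|=2$, and $M$ is a symplectic space with no nonzero totally isotropic submodule. So $M$ is an orthogonal sum of nondegenerate irreducible submodules. Each of these is nontrivial, and so $g$ acts nontrivially on each.

The restriction $W|_Q$ is homogeneous, so $W=W_0\otimes U$ with $W_0$ irreducible for $Q$. We may write $g=a\otimes b$ with $a^p=b^p=1$. By Lemma \ref{weil}, $a$ has at least $p-1$ eigenvalues. If $b$ had two eigenvalues, then $1$ would be an eigenvalue of $g$. So $b$ is scalar for every $g$, and irreducibility gives $\dim U=1$.

Now $\dim[M,g]=2m$ with $p=2^m+1$. Since $2$ has order $2m$ modulo $p$, the element $g$ is irreducible on $[M,g]$. Hence $M$ has only one summand. Finally, every element of prime order outside $\pi(N)$ has determinant $1$ and acts nontrivially on $M$. Lemma \ref{weil} gives the formula in (2).
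\end{proof}

\begin{proposition}\label{afford}
A set $F$ is a $(Z,q)$-pattern of $L$ if and only if $F=\Fpf(V)\setminus Z$ for some $Z$-extension $E$ of $L$ and some nonzero finite $\F_qE$-module $V$.
\end{proposition}

\begin{proof}
We may work over $\overline{\F}_q$. Fiber products over $L$ and direct sums of modules realize intersections. So for the forward direction we need only realize a basic pattern of the second kind.

Let $\dim M=2n$, and let $H\le\Sp(M)$ be the image of $L_Z$. Let $Q=C_4\circ2^{1+2n}$ act on a faithful irreducible module $W$ of dimension $2^n$. The normalizer of $Q$ in $\GL(W)$ induces the full group $\Sp(2n,2)$ on $Q/Z(Q)$, with kernel the product of $Q$ and the scalars \cite{Gri}. Identify $M$ with $Q/Z(Q)$. The elements of determinant $1$ in the preimage of $H$ form a finite extension of $H$ by a $2$-group. Its fiber product with $L$ over $L/Z(L)$ is a $Z$-extension of $L$, and $W$ affords the required set by Lemma \ref{weil}.

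Conversely, let $F=\Fpf(V)\setminus Z$. The empty set is a pattern, afforded by the trivial module. If $F=\{2\}$, then $q$ is odd and $2$ is thin in $L$, so $|Z(L)|=2$. The $L$-module induced from the faithful character of $Z(L)$ has $\Fpf$ equal to $\{2\}$, and so $F$ is a pattern.

Now let $p\in F$ be odd. The elements of order $p$ generate a normal subgroup of $E$ that maps onto $L$. Its index is a $Z$-number, so we may replace $E$ by this subgroup. Passing to composition factors, we may assume that $V$ is irreducible. Apply Lemma \ref{structure} to the image $\overline E$ of $E$ in $\GL(V)$.

In case (1), the image of $E$ in $\overline E\times L$ is a perfect central $Z$-extension of $L$. It is therefore a quotient of $L_Z$, and $F$ is basic of the first kind. In case (2), the solvable radical of $\overline E$ has order divisible by $8$, so $2\in Z$. Then $M$ is an $L_Z$-module, and $F$ is basic of the second kind.
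\end{proof}

An extension of $L$ need not admit the automorphisms induced by $B$. The next lemma removes this difficulty.

\begin{lemma}\label{coinduce}
Let $L\unlhd B$, and let $E$ be a $Z$-extension of $L$. There is a $Z$-extension $\widetilde B$ of $B$ in which the preimage $\widetilde L$ of $L$ is a $Z$-extension of $E$, compatibly with the maps to $L$.
\end{lemma}

\begin{proof}
Embed $B$ in $L\wr(B/L)$ by means of a transversal containing $1$. Let $\widetilde B$ be its preimage in $E\wr(B/L)$. Projection to the coordinate indexed by $1$ maps $\widetilde L$ onto $E$.
\end{proof}

\section{Pseudo $\cT$-solvable Groups}\label{classification}

We can now state the condition. We first extract it from an arbitrary group, and then construct a group from it.

Let $\Gamma$ be a graph on a finite set $\cV$ of primes. From now on, $N(q)$ is the set of neighbors of $q$ \emph{in the complement} $\gc$, and $Z$ is the set of isolated vertices of $\gc$.

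\begin{definition}\label{dec}
A \emph{$\cT$-decomposition} of $\Gamma$ consists of pieces $B_1,\dots,B_k$ with types in $\cT$, where $k\ge0$, and sets of primes $O,D,I$. Writing
\[
L_i=F^*(B_i),\qquad \pi_i=\pi(L_i),\qquad \Lambda_i=\pi(B_i)\setminus\pi_i,\qquad \Pi=\pi_1\cup\dots\cup\pi_k,
\]
we require the following.
\begin{enumerate}
\item[(D1)] $\cV=\Pi\cup O\cup D\cup I$. The sets $\Pi,O,D$ are pairwise disjoint, $\Lambda_i\subseteq O$, and $\pi_i\cap\pi_j\subseteq I$ for $i\ne j$.
\item[(D2)] Each of $O,D,I$ is independent in $\gc$, and $\gc$ has no triangle $\{o,d,q\}$ with $o\in O$, $d\in D$, $q\in I$. If $\edge od\in\gc$ with $o\in O$ and $d\in D$, then $d\equiv1\pmod o$.
\item[(D3)] If $p\in\pi_i$ and $q\in N(p)$, then $\edge pq\in\gc(B_i)$ or $q\notin\Pi\cup O\cup D$.
\item[(D4)] Every edge of $\gc(B_i)$ with no end in $I$ is an edge of $\gc$.
\item[(D5)] If $q\in I$ and $N(q)\cap\pi_i\neq\emptyset$, then $N(q)\cap\Lambda_i=\emptyset$, and for some $(Z,q)$-pattern $F$ of $L_i$,
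\[
N(q)\cap\pi_i=\{p\in F\setminus I:\ p\nmid|B_i:L_i|\text{ and $B_i$ has no element of order $pq$}\}.
\]
\end{enumerate}
\end{definition}

The set $I$ may meet $\Pi$ and $O$. For $k=0$ only (D1) and (D2) remain, and they give a labeled form of Lemma \ref{solvable}.

For the next three lemmas, fix a group $G$ and a chief series of $G$, and let $\Gamma=\Gamma(G)$. For $q\in\pi(G)$, let $U_q$ be the lowest factor of order divisible by $q$. If $\edge pq\in\gc$ and $U_q$ lies strictly below $U_p$, write $p\to q$. By Lemma \ref{frob}, $p$ is then thin in $G$, and elements of order $p$ act Frobeniusly on Sylow $q$-subgroups of $U_q$ that they normalize. This is a variant of the Frobenius digraph of \cite{GKLNS}, with the $2$-Frobenius edges reversed.

Call a nonabelian factor $X$ \emph{active} if $\gc$ has an edge from $\pi(X)$ to $\pi(X)\cup\pi(C_G(X))$. Active factors are simple, by Lemma \ref{module}. Let them be $X_1,\dots,X_k$. Put
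\[
C_i=\begin{cases}O(G)&\text{if $2$ is thin in $G$},\\ C_G(X_i)&\text{otherwise},\end{cases}
\qquad A_i=G/C_i,\qquad L_i=F^*(A_i).
\]
Let $\pi_i=\pi(X_i)$ and $\Pi=\bigcup\pi_i$. By Lemmas \ref{quaternion} and \ref{cyclic},
\begin{equation}\label{thin}
\text{a prime of $\pi_i$ that is thin in $G$ does not divide $|C_i|$.}
\end{equation}

Let $\Lambda_i$ be the set of primes in $\pi(A_i)\setminus\pi_i$ that have a $\gc$-neighbor in $\pi_i$. These primes divide $|G/G'|$, by Lemma \ref{cfsg}. They divide the order of no nonabelian chief factor, by Lemma \ref{two}.

Let $B_i\le A_i$ be the preimage of the subgroup $C_{\Lambda_i}$ of the cyclic group $A_i/O_{\pi_i}(A_i)$. If $2$ is thin, replace $B_i$ by the preimage of the odd part of the abelian group $B_i/L_i$. Then $B_i$ is a piece, and $\Gamma(B_i)$ is the subgraph of $\Gamma(A_i)$ induced on $\pi_i\cup\Lambda_i$. (When $2$ is thin, it is adjacent to all other vertices in both graphs.)

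Call a prime $s\notin\Pi$ a \emph{source} if $s\to q$ for some $q$. A source divides the order of no nonabelian chief factor, since that factor would be active. As $s$ is thin, $U_s$ has order $s$. Define
\begin{align*}
D&=\{\text{sources $s$ with $U_s$ noncentral}\},\\
O&=\{\text{sources $s$ with $U_s$ central}\}\cup\Lambda_1\cup\dots\cup\Lambda_k,\\
I&=\{q\in\cV\setminus\Pi: q\text{ is not a source}\}\cup\bigcup_i\bigl(\pi_i\cap\pi(C_i)\bigr).
\end{align*}

\begin{lemma}\label{star}
Suppose that $q\in\pi_i$ or $N(q)\cap\pi_i\ne\emptyset$. Then $q\in I$ if and only if $q$ divides $|C_i|$. Moreover, $I$ is independent in $\gc$, and no $\pi_i$ is contained in $I$.
\end{lemma}

\begin{proof}
If $j\ne i$, then $X_j$ occurs as a chief factor inside $C_i$. This gives the first statement for $q\in\pi_i$. Let $q\notin\pi_i$, and take $p\in N(q)\cap\pi_i$. Then $q\notin\Pi$ by Lemma \ref{two}. If $q$ divides $|C_i|$, it is not thin by Lemma \ref{module}, so it is not a source. Otherwise $U_q$ lies above $X_i$, so $q\to p$ and $q$ is a source.

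An edge of $\gc$ with both ends outside $\Pi$ is oriented, so one end is a source. If $p\in\pi_i\cap I$ and $q\in N(p)$, then $p$ is not thin, by \eqref{thin}. So $q\nmid|C_i|$ by Lemma \ref{module}, and $q\notin I$. Thus $I$ is independent.

Finally, take an edge $\edge pq$ showing that $X_i$ is active, with $p\in\pi_i$. If $q\in\pi_i$, one of its ends lies outside $I$. Otherwise $q$ divides $|C_i|$, so $q\in I$ and $p\notin I$.
\end{proof}

\begin{lemma}\label{easy}
Conditions {\rm(D1)--(D4)} hold.
\end{lemma}

\begin{proof}
An odd source that divides $|G/G'|$ has a normal complement, so its factor $U_s$ is central. Hence no prime of $D$ divides $|G/G'|$, and $D\cap\Lambda_i=\emptyset$. The rest of (D1) is immediate.

For (D3), let $p\in\pi_i$ and $q\in N(p)$. If $q\in\pi(A_i)$, then $q\in\pi(B_i)$ and $\edge pq\in\gc(B_i)$. Otherwise every chief factor of order divisible by $q$ lies inside $C_i$, and is abelian and noncyclic by Lemma \ref{module}. Then $q$ is not in $\Pi$, is not a source, and does not divide $|G/G'|$. So $q\notin\Pi\cup O\cup D$.

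For (D4), Lemma \ref{star} shows that neither end of the edge divides $|C_i|$. So an element of $G$ whose order is the product of the two ends would keep its order in $A_i$.

We turn to (D2). If $s\to t$ for sources $s$ and $t$, then an element of order $s$ acts nontrivially on the cyclic group $U_t$. So $t\in D$, $t\equiv1\pmod s$, and $s$ divides $|G/G'|$, whence $s\in O$.

Any other edge inside $O\cup D$ has an end $r\in\Lambda_i\cap I$. Its other end $s$ is a source, since $I$ is independent. The group $G$ has a normal subgroup of index $r$. By the Frattini argument, an element of order $r$ normalizes a Sylow $s$-subgroup. It acts nontrivially on the unique subgroup of order $s$ in that Sylow subgroup, and this subgroup covers $U_s$. So $s\in D$ and $s\equiv1\pmod r$. This proves the independence and congruence conditions.

Suppose that $\{o,d,q\}$ is a triangle as in (D2). Then $o$ and $d$ are sources. By (D3), $q\notin\Pi$, so $o\to q$ and $d\to q$. The group $G$ is $\{o,d\}$-separable, so it has a Hall $\{o,d\}$-subgroup. This subgroup acts coprimely on $U_q$ and normalizes a Sylow $q$-subgroup of it. We obtain a solvable section in which $o,d,q$ are pairwise nonadjacent, contrary to Lemma \ref{solvable}.
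\end{proof}

\begin{lemma}\label{hard}
Condition {\rm(D5)} holds.
\end{lemma}

\begin{proof}
Let $q\in I$ and $p_0\in N(q)\cap\pi_i$. Then $q$ divides $|C_i|$ by Lemma \ref{star}. Take a chief series of $G$ through $C_i$, and let $V$ be the direct sum of its factors inside $C_i$ of order divisible by $q$. By Lemma \ref{module}, $V$ is a nonzero completely reducible $\F_qG$-module, and
\begin{equation}\label{fpf}
N(q)\cap\pi_i\subseteq\Fpf(V).
\end{equation}

Suppose that $r\in N(q)\cap\Lambda_i$. Then $r\notin I$, so $r\nmid|C_i|$ and $r$ is a source. Hence $G$ has a normal $r$-complement $R$ with $G/R$ cyclic. Let $h$ have order $r$. Then $C_V(h)=0$ by Lemma \ref{frob}, and $R\langle h\rangle\unlhd G$. By Lemma \ref{flavell}, $[R,h]$ induces a $2$-group on $V$. But $h$ acts nontrivially on $X_i$, so $[R,h]$ involves $X_i$. Thus $C_G(V)$ involves $X_i$ and has an element of order $p_0$, contrary to \eqref{fpf}. So $N(q)\cap\Lambda_i=\emptyset$.

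If $N(q)\cap\pi_i=\{2\}$, then $2$ is thin, $|Z(L_i)|=2$ and $|B_i:L_i|$ is odd. As in the proof of Proposition \ref{afford}, $F=\{2\}$ is a pattern, and it satisfies (D5). We may therefore take $p_0$ odd.

Let $P$ be generated by the elements of order $p_0$ in $G$. By Lemma \ref{cyclic}, $P$ maps onto $L_i$, and $P\cap C_G(X_i)$ is a $p_0'$-group. Put $E=P/(C_P(V)\cap C_i)$. We claim that $E$ is a $Z$-extension of $L_i$.

The kernel of $E\to L_i$ is the image of $P\cap C_i$ in $\GL(V)$. The module $V\otimes\overline{\F}_q$ is completely reducible for $P$, and Lemma \ref{structure} applies to the image of $P$ on each irreducible summand. So the kernel is solvable. Let $z$ be a prime dividing its order. By the same lemma, $z$ is $2$ or divides the order of the multiplier of $X_i$. Also, some quotient of $P$ involving $X_i$ has a central element of order $z$. Thus $z\in\pi_i\cap I$ and $N(z)\cap\pi_i=\emptyset$. By (D3) and the independence of $I$, any member of $N(z)$ lies in $\Lambda_i$. Lemma \ref{cfsg}(2) excludes this. So $z\in Z$, and the claim follows.

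By Proposition \ref{afford}, the set $F=\Fpf(V)\setminus Z$, computed for $E$, is a pattern. A prime $p\in N(q)\cap\pi_i$ lies in $F\setminus I$ by \eqref{fpf}. It is thin, so it does not divide $|B_i:L_i|$. This gives one inclusion in (D5).

Conversely, let $p$ belong to the right side of (D5). Then $p\nmid|C_i|$, and every element of order $p$ in $G$ lies in $P$. Indeed, either $p\nmid|G:P|$, or $p=2$ is thin and all involutions are conjugate. So these elements act Frobeniusly on $V$.

Suppose that $x\in G$ has order $pq$. If its $q$-part lies in $C_i$, then its $p$-part has a nonzero fixed vector in $V$, a contradiction. Otherwise $p$ and $q$ are adjacent in $\Gamma(A_i)$. Since $q$ has the $\gc$-neighbor $p_0$, we have $q\in\pi(B_i)$. So $B_i$ has an element of order $pq$, again a contradiction. Hence $p\in N(q)$.
\end{proof}

We now leave the fixed group $G$ and prove the converse.

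\begin{proposition}\label{construct}
If $\Gamma$ has a decomposition with pieces $B_1,\dots,B_k$, then $\Gamma=\Gamma(G^*)$ for a group $G^*$ whose nonabelian composition factors are exactly the types of the $B_i$.
\end{proposition}

\begin{proof}
For $q\in I$, let $J(q)=\{i:N(q)\cap\pi_i\ne\emptyset\}$. For $i\in J(q)$, let $F_{i,q}$ be a pattern as in (D5). Proposition \ref{afford} provides a module $V_{i,q}$ affording it, for some $Z$-extension of $L_i$. Take the fiber product of these extensions as $q$ varies, and apply Lemma \ref{coinduce}. We obtain a $Z$-extension $\widetilde B_i$ of $B_i$ such that all the $V_{i,q}$ are modules for the preimage $\widetilde L_i$ of $L_i$.

Let $S=C_D\rtimes C_O$, where $C_{\{o\}}$ acts nontrivially on $C_{\{d\}}$ exactly when $\edge od\in\gc$. The congruences in (D2) allow this. Both $S$ and $\widetilde B_i$ map onto $C_{\Lambda_i}\cong B_i/B_i^0$. Let
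\[
K=\{(s,b_1,\dots,b_k)\in S\times\textstyle\prod_i\widetilde B_i:\ s\text{ and }b_i\text{ have the same image in }C_{\Lambda_i}\text{ for all }i\}.
\]
It maps onto $S$ and onto each $\widetilde B_i$.

\smallskip
\emph{Step 1. Let $p,q\in\pi(K)\setminus Z$ be distinct. If $\edge pq\in\gc$, then $\edge pq\in\gc(K)$. The converse holds if $p,q\notin I$.}

For this step we may factor out the $Z$-kernels and assume that $\widetilde B_i=B_i$. The kernel of $K\to S$ is then a $\Pi$-group, so the assertions hold for $p,q\in O\cup D$. Let $p\in\Pi$.

Suppose that $\edge pq\in\gc$ and that $x\in K$ has order $pq$. The $p$-part of $x$ has nontrivial image in some $B_i$ with $p\in\pi_i$. By (D3), $\edge pq\in\gc(B_i)$, so the $q$-part has trivial image in $B_i$. This is impossible if $q\in\Lambda_i$. So $q\in\pi_i$, and also $q\in\pi_j$ for some $j\ne i$. Applying (D3) to $q\in\pi_j$ gives $p\in\pi_j$. Then $p,q\in I$ by (D1), contrary to (D2).

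Conversely, let $\edge pq\in\gc(K)$ with $p\in\pi_i$ and $p,q\notin I$. The kernel of $K\to B_i$ centralizes the subgroup $B_i^0$ of $K$, so $q\in\pi(B_i)$. Then $\edge pq\in\gc(B_i)$, and (D4) applies.

\smallskip
\emph{Step 2. For each $q\in I\setminus Z$ there is a nonzero finite $\F_qK$-module $W_q$ such that a prime $p\in\pi(K)\setminus(I\cup Z)$ lies in $\Fpf(W_q)$ if and only if}
\begin{equation}\label{wq}
p\in N(q)\cap(O\cup D),\quad\text{or}\quad p\in F_{i,q}\text{ and }p\nmid|B_i:L_i|\text{ for some }i\in J(q).
\end{equation}

We work over a sufficiently large finite field of characteristic $q$. The set $A=N(q)\cap(O\cup D)$ is independent by (D2). So the normal subgroup $C_DC_{O\cap A}$ of $S$ has the cyclic quotient $C_A$. Inflate a faithful linear character of $C_A$ to this subgroup, and induce it to an $S$-module $Y_0$. Primes of $D\setminus A$ act trivially on $Y_0$. Elements of prime order in $O\setminus A$ permute its summands freely. Hence $\Fpf(Y_0)=A$.

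For $i\in J(q)$, let $Y_i$ be the $\widetilde B_i$-module induced from $V_{i,q}$. Put
\[
W_q=Y_0\otimes\bigotimes_{i\in J(q)}Y_i .
\]

Let $g\in K$ have prime order $p\in(O\cup D)\setminus(I\cup Z)$. If $p\in A$, then $p\notin\Lambda_i$ for $i\in J(q)$, by (D5). So $g$ is trivial on these $Y_i$ and acts Frobeniusly on $W_q$. If $p\notin A$, then $g$ has a fixed vector in $Y_0$. It also has one in each $Y_i$, where it acts trivially or permutes the summands freely. So it has one in $W_q$.

Now let $p\in\pi_i\setminus(I\cup Z)$. By (D1), an element of order $p$ is trivial in every coordinate of $K$ other than $\widetilde B_i$. So $p\in\Fpf(W_q)$ if and only if $i\in J(q)$ and $p\in\Fpf(Y_i)$. If $p$ divides $|B_i:L_i|$, then $p$ is not thin, and $p\notin\Fpf(Y_i)$. Otherwise all elements of order $p$ lie in $\widetilde L_i$, on which $Y_i$ is a sum of conjugates of $V_{i,q}$. This proves \eqref{wq}.

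\smallskip
\emph{Step 3.} Define
\[
G^*=C_Z\times\Bigl(\Bigl(\prod_{q\in I\setminus Z}W_q\Bigr)\rtimes K\Bigr).
\]
It has the stated composition factors, and $\pi(G^*)=\cV$. The primes of $Z$ are adjacent to all others in both $\Gamma$ and $\Gamma(G^*)$. So consider two primes outside $Z$. If both lie in $I$, they are adjacent in both graphs. If neither does, the graphs agree by Step 1.

Finally, let $q\in I$ and $p\notin I$. Then $\edge pq\in\gc(G^*)$ if and only if $p\in\Fpf(W_q)$ and $K$ has no element of order $pq$. If $p\in N(q)$, both conditions hold, by (D5) and Steps 1 and 2. If both conditions hold, then no quotient $B_i$ of $K$ has an element of order $pq$. So \eqref{wq} and (D5) give $p\in N(q)$. Thus $\Gamma(G^*)=\Gamma$.
\end{proof}

\begin{theorem}\label{main}
Let $\cT$ be any set of nonabelian simple groups, and let $\Gamma$ be a graph on a finite set $\cV$ of primes. The following are equivalent:
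\begin{enumerate}
\item $\Gamma$ is the prime graph of a pseudo $\cT$-solvable group.
\item $\Gamma$ has a $\cT$-decomposition.
\item $\Gamma$ has a $\cT$-decomposition with at most $|\cV|$ pieces, of pairwise nonisomorphic types.
\end{enumerate}
\end{theorem}

\begin{proof}
Given (1), Lemmas \ref{easy} and \ref{hard} provide a decomposition. By Lemma \ref{star} and (D1), each $\pi_i$ contains a prime lying in no other $\pi_j$. This gives (3). Clearly (3) implies (2), and (2) implies (1) by Proposition \ref{construct}.
\end{proof}

\section{Realizability and Recognizability}\label{consequences}

We first pass to graphs up to isomorphism, which is the setting of the earlier classifications. For $\cT=\{T\}$, Theorem \ref{main} shows that at most one piece is needed. So the next result describes the prime graphs of pseudo $T$-solvable groups, with any number of vertices, by finitely many data attached to $T$.

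\begin{corollary}\label{unlabeled}
A graph is isomorphic to the prime graph of a pseudo $\cT$-solvable group if and only if there are pieces $B_i$ with types in $\cT$, a labeling of some vertices by the distinct primes of $\bigcup\pi(B_i)$, and sets of vertices $O,D,I$, such that {\rm(D1)--(D5)} hold with the congruences omitted. Here an unlabeled vertex is treated in {\rm(D5)} as a prime dividing no $|B_i|$.
\end{corollary}

\begin{proof}
The patterns of $L_i$ depend only on $Z\cap\pi_i$, and are the same for all $q\notin\pi_i$. This gives necessity. Conversely, all vertices of $D$ are unlabeled. Give new distinct primes to the unlabeled vertices outside $D$. Then use Dirichlet's theorem to label $D$ by new primes congruent to $1$ modulo every prime of $O$, and apply Theorem \ref{main}.
\end{proof}

The next corollary applies to all simple groups with three prime divisors, for which the strict problem was posed in \cite{EKPS}. It also applies to all alternating and sporadic groups.

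\begin{corollary}\label{strict}
Suppose that $\pi(\Aut(T))=\pi(T)$ for all $T\in\cT$. Then $\Gamma$ is the prime graph of a strictly pseudo $\cT$-solvable group if and only if it has a $\cT$-decomposition with exactly one piece of each type in $\cT$. The corresponding form of Corollary \ref{unlabeled} also holds.
\end{corollary}

\begin{proof}
Sufficiency is Proposition \ref{construct}. For necessity, take the decomposition obtained from $G$ in Section \ref{classification}. Suppose that $T\in\cT$ is not the type of a piece. Then $G$ has an inactive chief factor $X\cong T^m$.

If $p\in\pi(T)$ and $q\in N(p)$, then $q$ divides neither $|X|$ nor $|C_G(X)|$. Since $q\nmid|\Aut(T)|$, an element of order $q$ moves a simple factor of $X$. It then centralizes an element of order $p$, as in Lemma \ref{two}, which is a contradiction. So $\pi(T)\subseteq Z$. From the definitions, $\pi(T)$ is contained in $I$ and is disjoint from $O\cup D$. Adding the piece $T$ preserves (D1)--(D5).
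\end{proof}

Call a decomposition \emph{trivial} if $k=1$, $L_1$ is simple, $D=I=\emptyset$ and $O=\Lambda_1$. In that case $\Gamma=\Gamma(B_1)$. In the next theorem all simple groups are allowed as types.

\begin{theorem}\label{algorithm}
Let $\Gamma$ be a graph on a nonempty finite set $\cV$ of primes. If $\Gamma$ has a nontrivial decomposition, then it is the prime graph of infinitely many groups. Otherwise every group with prime graph $\Gamma$ is almost simple. There is an algorithm that decides which case holds and, in the second case, lists the finitely many groups with prime graph $\Gamma$.
\end{theorem}

\begin{proof}
For a nontrivial decomposition, $G^*$ has a nontrivial solvable normal subgroup. This is clear if $I\ne\emptyset$ or $k=0$. Otherwise $k=1$, since $2$ lies in every $\pi_i$. Then $Z(L_1)\ne1$, or the solvable kernel of $K\to\widetilde B_1$ is nontrivial. Cameron and Maslova \cite{CM} proved that a group with nontrivial solvable radical shares its prime graph with infinitely many groups.

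If the decomposition obtained from a group $G$ in Section \ref{classification} is trivial, then Lemma \ref{star} gives $C_1=1$. So $G$ is almost simple.

The simple groups $T$ with $\pi(T)\subseteq\cV$ form a finite list that can be computed. Indeed, an alternating group on the list has degree less than $2\max\cV$. A group of Lie type has its characteristic $\ell$ in $\cV$. Its rank and field degree are bounded by Zsigmondy's theorem, since a primitive prime divisor of $\ell^e-1$ exceeds $e$.

For each $T$ on the list, the pieces and patterns are computable. So we can enumerate all decompositions with $k\le|\cV|$. If none is nontrivial, the previous paragraphs show that only almost simple groups can occur. It then remains to test those whose socle is on the list.
\end{proof}

\section{The Suzuki Groups}\label{suzuki}

The Suzuki groups are the only nonabelian simple groups of order prime to $3$. We determine their patterns, and so classify the prime graphs of all $3'$-groups.

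Let $T=\Sz(s)$, where $s=2^f$ and $f\ge3$ is odd, and put $\theta=2^{(f+1)/2}$. For an odd prime $p\in\pi(T)$, let
\[
\Omega_p=\{\pm1,\pm(\theta+1)\}\ \text{ if }p\mid s-1,\qquad \Omega_p=\{\pm1,\pm s\}\ \text{ if }p\mid s^2+1 .
\]
For $J\subseteq\{0,\dots,f-1\}$, let $F_J$ be the set of odd $p\in\pi(T)$ such that
\[
\sum_{j\in J}2^j\varepsilon_j\not\equiv0\pmod p\qquad\text{for every choice of }\varepsilon_j\in\Omega_p .
\]

\begin{proposition}\label{szpatterns}
The basic $(Z,2)$-patterns of $T$ are the sets $F_J\setminus Z$. For odd $q$ there is no nonempty $(Z,q)$-pattern, except for $\{13\}$ when $s=8$, $q=5$, $2\in Z$ and $13\notin Z$.
\end{proposition}

\begin{proof}
The multiplier of $T$ is trivial for $s>8$, and is $C_2^2$ for $s=8$. In characteristic $2$, the irreducible modules are the tensor products $\bigotimes_{j\in J}M_0^{(2^j)}$ of Frobenius twists of the natural module $M_0$ \cite{Ste}. An element of odd prime order $p$ has eigenvalues $\lambda^\varepsilon$ on $M_0$, where $\varepsilon\in\Omega_p$ and $\lambda$ has order $p$. This proves the first statement.

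Let $q$ be odd. The prime $2$ is not thin in $T$, so it lies in no pattern. By \cite{TZ}, an element of odd prime order $p$ has minimal polynomial of degree $p$ in every nontrivial irreducible representation of $T$ in odd characteristic. So it has a fixed vector when $p\neq q$. For the double covers of $\Sz(8)$, the tables in \cite{Atlas,BAtlas} give just one exception. This is the module of dimension $8$ in characteristic $5$, which yields $\{13\}$.

It remains to consider patterns of the second kind. If $p=2^m+1$ divides $|T|$, then $2m$ is a power of $2$ dividing $4f$. Since $p\ne3$, we have $p=5$. An element $g$ of order $5$ has the four primitive fifth roots of unity as its eigenvalues on every twist of $M_0$. After extension of scalars, a nontrivial irreducible $\F_2T$-module $M$ contains either all $f$ twists of $M_0$ or a tensor product of at least two twists. In both cases $\dim[M,g]\ge12$, so $\Fer(M)=\emptyset$.
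\end{proof}

\begin{theorem}
Let $\Gamma$ be a graph on a finite set of primes not containing $3$. Then $\Gamma$ is the prime graph of a finite group if and only if there are pieces $B_i=\Sz(2^{f_i})\rtimes\langle\sigma_i\rangle$, with $\sigma_i$ a field automorphism of order $m_i$, and sets $O,D,I$, satisfying {\rm(D1)--(D4)} and the following condition. Whenever $q\in I$ and $N(q)\cap\pi_i\ne\emptyset$, we have $N(q)\cap\Lambda_i=\emptyset$, and one of these holds:
\begin{enumerate}
\item $q=2$, and $N(2)\cap\pi_i$ is the set of primes outside $I\cup Z$, not dividing $m_i$, that lie in every member of some nonempty family of sets $F_J$ for $\Sz(2^{f_i})$;
\item $q=5$, $B_i=\Sz(8)$, $2\in Z$ and $N(5)\cap\pi_i=\{13\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suzuki groups have no elements of order $2p$ with $p$ odd. So $B_i$ has none when $p\nmid m_i$. The group $\Sz(8)$ has no element of order $65$, and its outer automorphism group has order $3$. Now substitute Proposition \ref{szpatterns} into (D5) and apply Theorem \ref{main}.
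\end{proof}

\section{The Projective Special Linear Group $\PSL(3,3)$ and the Unitary Group $U_3(3)$}\label{examples}

The group $\PSL(3,3)$ was used in \cite{EKPS} to show that the strict problem differs from the non-strict one. We solve the strict problem for this group, and the same argument covers $U_3(3)$.

\begin{theorem}
Let $T$ be $\PSL(3,3)$ or $U_3(3)$. A graph $\Gamma$ is isomorphic to the prime graph of a strictly pseudo $T$-solvable group if and only if $\gc$ has three distinct vertices $a,b,c$ such that:
\begin{enumerate}
\item $a$ and $b$ have no neighbors in $\gc$ other than possibly $c$;
\item $\gc\setminus\{a,b,c\}$ is triangle-free, and has a $3$-coloring in which all neighbors of $c$ receive the same color.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\pi(T)=\{2,3,p\}$. We use the following facts from \cite{Atlas}. The edges of $\gc(T)$ are $\edge2p$ and $\edge3p$. Neither $2$ nor $3$ is thin in $T$, so neither lies in a pattern. There is an ordinary character of degree $p-1$ with value $-1$ on the elements of order $p$, so $\{p\}$ is a pattern whenever $p\notin Z$ and $q\notin\pi(T)$.

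Given a decomposition as in Corollary \ref{strict}, put $(a,b,c)=(2,3,p)$. Conditions (D3) and (D5) give (1). Color the other vertices by $O$, $D$ and $I\setminus(O\cup D)$. Then (D2) and (D3) give (2).

Conversely, label $a,b,c$ by $2,3,p$, and take the single piece $T$. Let $I$ consist of the color class containing the remaining neighbors of $c$, together with those of $a,b$ that are isolated in $\gc$. Let $O$ and $D$ be the other two color classes. Then (D1)--(D5) hold apart from the congruences, with $F=\{p\}$. Corollary \ref{strict} completes the proof.
\end{proof}

\section{Outlook}

Theorem \ref{main} removes the extension problem from the study of prime graphs, but it does not list the patterns of every simple group. A closed form for a given family requires knowing when an element of prime order has no eigenvalue $1$ in an irreducible modular representation. Proposition \ref{szpatterns} settles this for the Suzuki groups. The groups $\PSL(2,s)$ and the alternating groups are natural next cases.

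Two other questions remain. Corollary \ref{strict} excludes simple groups with automorphisms of coprime order. For these, a factor that is not active may still impose congruence conditions on the graph. Also, Theorem \ref{algorithm} concerns graphs labeled by primes. For unlabeled graphs, Corollary \ref{unlabeled} gives an algorithm when $\cT$ is finite. When all simple groups are allowed, one must also know how many prime divisors the values of cyclotomic polynomials can have, and we do not know whether that problem is decidable.

\end{document}
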